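\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tM}{\widetilde M}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{mainlem}{{\sc Lemma}}
\newtheorem{maindefin}{{\sc Definition}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Complex nodal sets and arbitrary geodesics]{Intersections of complex nodal sets with arbitrary geodesics on real analytic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelditch showed that on a real analytic surface with ergodic geodesic flow, the complex zeros of almost all eigenfunctions equidistribute along a geodesic, provided that the geodesic is periodic and microlocally asymmetric. We remove both hypotheses when the flow is Anosov, in particular in negative curvature. The conclusion holds for every geodesic except finitely many mirrors, and on a mirror it holds for all eigenfunctions which do not vanish identically there. For general ergodic flows we remove periodicity and weaken asymmetry. For periodic geodesics of arithmetic surfaces, and for non-geodesic analytic curves of Anosov surfaces, we obtain limit laws with no exceptional set of density zero.
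\end{abstract}

\maketitle

The subject of this article is the distribution of the points at which a complexified geodesic meets the complex nodal set of a Laplace eigenfunction. Let $(M,g)$ be a closed connected real analytic Riemannian surface, with geodesic flow $G^t$ and Liouville measure $\mu_L$ on $S^*M$. Let $\{\phi_j\}$ be any orthonormal basis of real eigenfunctions,
$$\Delta\phi_j=\lambda_j^2\phi_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.$$
When $G^t$ is ergodic, Zelditch \cite[Theorem 1]{Z} found the limit distribution of these points for a subsequence of density one. He assumed that the geodesic is periodic and satisfies the asymmetry hypothesis of the quantum ergodic restriction theorem \cite{TZ1,DZ}. For asymmetric non-periodic geodesics he obtained the same limit after uncontrolled translations of the parameter, depending on $j$ \cite[Theorem 2]{Z}. Some restriction on the geodesic is needed, because an eigenfunction which is odd under a reflection vanishes on its axis. Our main result, Theorem \ref{ANOSOV}, says that on an Anosov surface this is the only obstruction.

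We fix some notation. Vectors and covectors are identified by the metric, and $\gamma_z$ is the unit speed geodesic with initial data $z\in S^*M$. Eigenfunctions $u$ have holomorphic extensions $u^\C$ to a Grauert tube $M_\epsilon=\{\sqrt\rho\le\epsilon\}$. Each geodesic extends to a holomorphic map, denoted by the same letter, from the strip
$$S_\epsilon=\{w=t+i\tau:\ |\tau|<\epsilon\}$$
into $M_\epsilon$. We write $S^\pm$ for the open upper and lower halves of the strip. The radius $\epsilon$ is taken small enough for the facts of \S\ref{BACKGROUND} to hold on $M$, and on a finite cover of $M$ when one is used. A \emph{sequence of eigenfunctions} $\{u_j\}$ always consists of real $L^2$-normalized eigenfunctions whose frequencies, again denoted $\lambda_j$, are at least $1$ and tend to infinity.

\begin{maindefin}\label{EQUIDEF}
The sequence $\{u_j\}$ is \emph{equidistributed along $\gamma$} if $u_j\circ\gamma\not\equiv0$ for large $j$ and, with zeros counted by multiplicity,
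$$\lim_{j\to\infty}\frac1{\lambda_j}\sum_{w:\ u_j^\C(\gamma(w))=0}f(w)=\frac1\pi\int_\R f(t)\,dt\qquad\text{for all }f\in C_c(S_\epsilon).$$
It is \emph{saturated along $\gamma$} if $\lambda_j^{-1}\log|u_j^\C\circ\gamma|\to|\tau|$ in $L^1_{loc}(S_\epsilon)$.
\end{maindefin}

Both notions come from \cite{Z}. Saturation implies equidistribution, as one sees by applying $\frac1{2\pi}(\partial_t^2+\partial_\tau^2)$.

\subsection{A key Lemma}

We measure the failure of saturation by a single number. There is a constant $C_0$ such that every normalized eigenfunction $u$ of frequency $\lambda\geq1$ satisfies
$$V_u:=\frac1\lambda\log\frac{|u^\C\circ\gamma|}{C_0\lambda^{C_0}}\le|\tau|\quad\text{on }S_\epsilon;$$
see \eqref{UB}. Fix a closed disc $D\subset S^-$ and define the \emph{deficit}
$$d(u)=\min_D\,(|\tau|-V_u)\in[0,\infty].$$
We say that $\{u_j\}$ is \emph{negligible at} $(s_0,\sigma_0)\in\R^2$ if there are open intervals $I\ni s_0$ and $I'\ni\sigma_0$ such that
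\begin{equation}\label{NEG}
\sup_{\sigma\in I'}\Big|\int\chi(s)\,u_j(\gamma(s))\,e^{-i\lambda_j\sigma s}\,ds\Big|=O(\lambda_j^{-\infty})\qquad\text{for all }\chi\in C_c^\infty(I).
\end{equation}
An \emph{aperture} is a continuous function $\beta:\R\to(0,\pi/2)$.

\begin{mainlem}\label{KEY}
Let $\gamma$ be any geodesic and $\{u_j\}$ any sequence of eigenfunctions.
\begin{enumerate}
\item If $d(u_j)\to0$, then $\{u_j\}$ is saturated along $\gamma$.
\item If $\inf_j d(u_j)>0$, there is an aperture $\beta$ such that $\{u_j\}$ is negligible at $(s,\cos\theta)$ whenever $0<|\theta|<\beta(s)$.
\end{enumerate}
\end{mainlem}

\subsection{Statement of results for ergodic surfaces}

In case (2) of the Lemma, a wave crossing $\gamma$ at a small angle is cancelled on $\gamma$ by its reflection. This suggests the following definition. Choose a parallel unit normal along $\gamma$, and let $z(s,\theta)$ be the unit vector at $\gamma(s)$ making the signed angle $\theta$ with $\dot\gamma(s)$.

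\begin{maindefin}\label{TYPE}
For an aperture $\beta$, let $\sim_\beta$ be the equivalence relation on $S^*M$ generated by
\begin{equation}\label{MOVE}
G^tz(s,\theta)\sim_\beta G^tz(s,-\theta),\qquad s,t\in\R,\quad 0<|\theta|<\beta(s).
\end{equation}
Let $N_\beta(z)$ be the number of points in the class of $z$. The geodesic $\gamma$ is of \emph{finite type} if $N_\beta$ is bounded for some $\beta$, and of \emph{infinite type} otherwise.
\end{maindefin}

For an embedded arc $H$, let $r_H$ be the reflection of $S^*_HM$ through $TH$. We call $\gamma$ \emph{asymmetric} if it has an embedded open arc $H$ for which
\begin{equation}\label{ZDEF}
Z_H=\{z\in S^*_HM:\ G^tz\in S_H^*M\text{ and }r_HG^tz=G^tr_Hz\text{ for some }t\ne0\}
\end{equation}
has measure zero in $S^*_HM$. The asymmetry hypothesis of \cite{Z} implies this.

\begin{maintheo}\label{ERGODIC}
Suppose that $G^t$ is ergodic. Let $\gamma$ be a geodesic of infinite type, periodic or not. Then a subsequence of $\{\phi_j\}$ of density one is saturated, and hence equidistributed, along $\gamma$.

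Every asymmetric geodesic is of infinite type, and so is every geodesic whose orbit is dense in $S^*M$.
\end{maintheo}

This contains \cite[Theorem 1]{Z}, and shows that the translations in \cite[Theorem 2]{Z} can be taken to be zero.

\subsection{Statement of results for Anosov surfaces}

When $G^t$ is Anosov, for instance when the curvature is negative, we can list the geodesics of finite type. Write $M=\Gamma\backslash\tM$, where $\tM$ is the universal cover.

\begin{maindefin}\label{MIRROR}
Suppose that a lift of $\gamma$ is fixed pointwise by an isometry $\iota\neq\mathrm{Id}$ of $\tM$. We call $\gamma$ a \emph{mirror} if $\Gamma$ has finite index in $\Lambda=\langle\Gamma,\iota\rangle$, and a \emph{virtual mirror} if $\Gamma\cap\iota\Gamma\iota$ has finite index in $\Gamma$.
\end{maindefin}

Such an $\iota$ is unique and is an involution. A mirror lies over the reflecting boundary of an orbifold which is finitely covered by $M$. Every mirror is a virtual mirror.

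\begin{maintheo}\label{ANOSOV}
Suppose that $G^t$ is Anosov.
\begin{enumerate}
\item Up to parametrization, $M$ has finitely many mirrors, and they are periodic.
\item If $\gamma$ is any geodesic which is not a mirror, then a subsequence of $\{\phi_j\}$ of density one is saturated, and hence equidistributed, along $\gamma$.
\item If $\gamma$ is a mirror, then every sequence of eigenfunctions, none of which vanishes identically on $\gamma$, is equidistributed along $\gamma$.
\item If $\gamma$ is a mirror and $M$ is orientable, then some orthonormal eigenbasis has a subsequence of positive lower density vanishing identically on $\gamma$.
\end{enumerate}
\end{maintheo}

Thus on an orientable Anosov surface, the conclusion of \cite[Theorem 1]{Z} holds for every orthonormal basis if and only if $\gamma$ is not a mirror. The main step is a rigidity statement.

\begin{mainprop}\label{RIGID}
If $G^t$ is Anosov, every geodesic of finite type is a mirror.
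\end{mainprop}

In some cases no subsequence has to be extracted.

\begin{maintheo}\label{ARITH}
Suppose that $G^t$ is Anosov and that $\gamma$ is a virtual mirror but not a mirror. Then the entire sequence $\{\phi_j\}$ is equidistributed along $\gamma$. On a compact arithmetic hyperbolic surface this applies to all but finitely many periodic geodesics.
\end{maintheo}

The $\phi_j$ need not be Hecke eigenfunctions. We shall also see that a virtual mirror is never asymmetric. So \cite[Theorem 1]{Z} applies to no periodic geodesic of a compact arithmetic surface.

\subsection{Statement of results for other curves}

The extension to general analytic curves is proposed in \cite{Z}. It requires no asymmetry hypothesis. Let $c:(t_1,t_2)\to M$ be a regular analytic curve. Assume that it extends to a holomorphic immersion of a rectangle $\mathcal R=(t_1,t_2)+i(-\epsilon',\epsilon')$ into the interior of $M_\epsilon$, with $c(w)\notin M$ for $w\notin\R$. For a compact analytic arc this holds when $\epsilon'$ is small.

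\begin{maintheo}\label{CURVES}
Suppose that $c$ is not a reparametrized geodesic. Let $\{u_j\}$ be a sequence of eigenfunctions all of whose semiclassical measures have support $S^*M$. Then
$$\frac1{\lambda_j}\log|u_j^\C\circ c|\to\sqrt\rho\circ c\quad\text{in }L^1_{loc}(\mathcal R).$$
Hence the zero counting measures of $u_j^\C\circ c$, divided by $\lambda_j$, converge to $\frac1{2\pi}(\partial_t^2+\partial_\tau^2)(\sqrt\rho\circ c)$. This applies to a subsequence of $\{\phi_j\}$ of density one if $G^t$ is ergodic, and to the entire sequence if $G^t$ is Anosov.
\end{maintheo}

In particular, on an analytic Anosov surface, an analytic arc on which eigenfunctions of arbitrarily high frequency vanish is a geodesic arc. By Theorem \ref{ANOSOV}, it lies in a mirror if these eigenfunctions have positive upper density in some orthonormal basis. The problem of describing such arcs is due to Bourgain and Rudnick \cite{BR}, who solved it on flat tori; see also \cite{TZ2}. Wu and Xiao \cite{WX} have shown that non-geodesic examples exist on certain Liouville tori.

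\subsection{Discussion of the proofs and of earlier work}

The reduction to limits of subharmonic functions goes back to \cite{NV,SZ,Z1}. From \cite{Z} we take the idea that growth in the strip is governed by the frequencies of $u\circ\gamma$ close to $\lambda$. Lemma \ref{KEY} then follows from the harmonicity of $|\tau|$ on each half strip. Its second part uses the Hopf lemma much as in the proof of Kashiwara's watermelon theorem (see \cite[\S9.6]{Ho}). We use neither the translation invariance statement \cite[Proposition 2]{Z} nor any quantum ergodic restriction theorem.

For Theorem \ref{ERGODIC} we use the restricted wave group and its splitting into direct and reflected parts, as introduced by Toth and Zelditch \cite{TZ1}. In \cite{TZ1,DZ,TZ2} asymmetry serves to discard the reflected part. Here we iterate it. Eigenfunctions with a positive deficit cannot distinguish a wave packet at $z$ from suitable wave packets at the equivalent points. If there are many such points, these eigenfunctions can carry only a small part of the packet.

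For Proposition \ref{RIGID} we show that finite type forces the map \eqref{MOVE} to preserve the affine structures on stable manifolds. These structures are a standard tool in rigidity theory \cite{KL,Sa}. They give derivative bounds as $\theta\to0$, and the bounds force the Taylor series of the metric to be even across $\gamma$. Passing from jets to an isometry is familiar from analytic lens rigidity \cite{V}.

The statements about entire sequences rest on the full support theorem of Dyatlov, Jin and Nonnenmacher \cite{DJ,DJN}. Galkowski and Zelditch \cite{GZ} used that theorem to bound Cauchy data from below. Proposition \ref{VIRTUAL} is in the same spirit, and it exploits the vanishing of the Neumann data of even eigenfunctions as in \cite{JZ}. The closest predecessors of Theorem \ref{CURVES} are the lower bounds of Jung \cite{J} for hyperbolic circles and horocycles, of El-Hajj and Toth \cite{ET} for convex curves in plane domains, of Toth and Zelditch \cite{TZ2} for asymmetric curves, and of Toth and Xiao \cite{TX} for real hypersurfaces of the tube.

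\subsection{Possible generalizations}

Two questions are left open. We do not know whether the exceptional set of density zero can always be removed from Theorem \ref{ANOSOV}(2). Nor do we know whether Proposition \ref{RIGID} holds for every ergodic analytic surface.

\section{\label{BACKGROUND}Grauert tubes and complexified eigenfunctions}

In this section we state the known results on which the analysis rests.

\subsection{Complex geodesics}

By \cite{GS,LS}, the map $(\tau,z)\mapsto\gamma_z(i\tau)$ is a real analytic diffeomorphism of $(0,\epsilon]\times S^*M$ onto $M_\epsilon\setminus M$, and
\begin{equation}\label{LEAF}
\gamma_z(t+i\tau)=\gamma_{G^tz}(i\tau),\qquad\sqrt\rho\,(\gamma_z(t+i\tau))=|\tau|.
\end{equation}
So the complex curves $\gamma_z(S^+)$ are the leaves of a real analytic foliation of $\{0<\sqrt\rho<\epsilon\}$.

\subsection{Growth and semiclassical measures}

A normalized eigenfunction satisfies $\sup_{M_\epsilon}|u^\C|\le C\lambda^Ce^{\epsilon\lambda}$ \cite{Bou,Z1,Z2} and $\sup_M|u|\le C\lambda^C$. The three lines theorem, applied along each complex geodesic, gives
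\begin{equation}\label{UB}
|u^\C|\le C_0\lambda^{C_0}e^{\lambda\sqrt\rho}\quad\text{on }M_\epsilon.
\end{equation}

A semiclassical measure of $\{u_j\}$ is a probability measure $\mu$ on $S^*M$ such that, along a subsequence, $\langle Au_j,u_j\rangle\to\int\sigma_A\,d\mu$ for all classical $A\in\Psi^0(M)$. Every sequence has one. It is invariant under $G^t$ and, as the $u_j$ are real, under $z\mapsto-z$. If $G^t$ is ergodic, the quantum ergodicity theorem gives a subsequence of $\{\phi_j\}$ of density one whose only semiclassical measure is normalized Liouville measure. We also use:

\begin{theo}[{\cite[Theorem 3]{DJN}}]\label{FULL}
On a closed connected surface with Anosov geodesic flow, every semiclassical measure has support $S^*M$.
\end{theo}

The next fact is needed only in \S\ref{CURVESECT}. For $0<\tau<\epsilon$ let $P^\tau f(z)=(e^{-\tau\sqrt\Delta}f)^\C(\gamma_z(i\tau))$. For $a\in C^\infty(S^*M)$, the operator $P^{\tau*}aP^\tau$ is pseudodifferential of order $-\frac12$. Up to the flip $z\mapsto -z$, its principal symbol on $S^*M$ is $a$ times a positive smooth function independent of $a$ (\cite[Lemma 3.1]{Z1}; see also \cite{Z2}). So there are positive smooth functions $b_\tau$ such that, along a subsequence with semiclassical measure $\mu$,
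\begin{equation}\label{HUSIMI}
\lambda_j^{1/2}e^{-2\tau\lambda_j}\int a(z)\,|u_j^\C(\gamma_z(i\tau))|^2\,d\mu_L(z)\to\int a\,b_\tau\,d\mu.
\end{equation}

\subsection{Subharmonic functions}

Let $V_j$ be subharmonic on a connected open subset of $\C$ and locally uniformly bounded above. By \cite[Theorem 4.1.9]{Ho}, either $V_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $V$. Along such a subsequence, for $K$ compact and $f$ continuous,
\begin{equation}\label{HARTOGS}
\limsup_j\,\max_K\,(V_j-f)\le\max_K\,(V-f).
\end{equation}

\section{Growth deficits: Proof of Lemma \ref{KEY}}

\subsection{Vanishing deficit}

Suppose that $d(u_j)\to0$. Then no subsequence of $V_{u_j}$ tends to $-\infty$ uniformly on $D$, so the sequence is precompact in $L^1_{loc}(S_\epsilon)$. Let $V$ be a subharmonic limit. Then $V\le|\tau|$, and $\max_D(V-|\tau|)=0$ by \eqref{HARTOGS}. The function $V-|\tau|$ is subharmonic on $S^-$ and attains its maximum there, so it vanishes on $S^-$. Since $u_j$ is real, $V_{u_j}(\bar w)=V_{u_j}(w)$, and so $V=|\tau|$ on $S^+$ too. This proves (1).

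\subsection{Positive deficit}

Suppose that $d(u_j)\ge\delta>0$ for all $j$. Let $\omega$ be the bounded harmonic function on $S^-\setminus D$ with boundary values $1$ on $\partial D$ and $0$ on $\partial S^-$. The function $V_{u_j}-|\tau|+\delta\omega$ is subharmonic (or identically $-\infty$) and bounded above on $S^-\setminus D$. Its upper limit at each finite boundary point is at most $0$. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{IMPROVED}
V_{u_j}\le|\tau|-\delta\omega\quad\text{on }S^-\setminus D.
\end{equation}
By reflection $\omega$ extends harmonically across $\R$, and by the Hopf lemma $\omega_1(s):=-\partial_\tau\omega(s)$ is positive on $\R$. Define $\beta$ by
$$\cos\beta(s)=\max\{1-\delta\omega_1(s),\tfrac12\}.$$

Let $0<|\theta|<\beta(s_0)$ and $\sigma_0=\cos\theta$. Then $\sigma_0>1-\delta\omega_1(s_0)$. By \eqref{IMPROVED} there are intervals $I\ni s_0$, $I'\ni\sigma_0$ and constants $c_1,\tau_0>0$ such that
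$$|e^{-i\lambda_j\sigma w}u_j^\C(\gamma(w))|\le C_0\lambda_j^{C_0}e^{-c_1\lambda_j|\tau|}$$
for $w=s+i\tau$ with $s\in I$, $-\tau_0<\tau\le0$, and for $\sigma\in I'$. Given $\chi\in C_c^\infty(I)$, take an extension $\tilde\chi\in C_c^\infty(I+i(-\tau_0,\tau_0))$ with $\bar\partial\tilde\chi=O(|\tau|^n)$ for every $n$. By Stokes' formula in $S^-$, the integral in \eqref{NEG} is bounded by
$$C_n\lambda_j^{C_0}\int_0^{\tau_0}r^ne^{-c_1\lambda_jr}\,dr=O(\lambda_j^{C_0-n-1}).$$
This proves (2). \qed

\section{\label{WAVE}The wave group restricted to a geodesic}

\subsection{The two branches of the restriction}

Put $U(t)=e^{-it\sqrt\Delta}$ and
$$Wf(t,s)=(U(t)f)(\gamma(s)).$$
Fix $s_0\in\R$ and $0<\theta_0<\pi/2$, and set
$$z_\pm=z(s_0,\pm\theta_0),\quad\sigma_0=\cos\theta_0,\quad\eta_0=\sin\theta_0,\quad\zeta=(0,s_0;-1,\sigma_0)\in T^*\R^2.$$
First choose $B_\pm\in\Psi^0(M)$, microlocally equal to the identity near $z_\pm$ and microsupported in small conic neighborhoods of these points. Then choose $\chi=\chi_1(t)\chi_2(s)\in C_c^\infty(\R^2)$ equal to $1$ near $(0,s_0)$, and a classical symbol $q$ of order zero on $\R^2$, equal to $1$ far out in a conic neighborhood of $(-1,\sigma_0)$. Put
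$$Q=\chi\,q(D_t,D_s)\,\chi,\qquad W_\pm=QWB_\pm.$$

\begin{lem}\label{BRANCH}
If the support of $\chi$ and the conic support of $q$ are small enough, then:
\begin{enumerate}
\item $W_\pm$ is a Fourier integral operator of order zero, associated to the graph of a local canonical transformation taking $z_\pm$ to $\zeta$. The principal symbol of $W_\pm^*W_\pm$ at $z_\pm$ and that of $W_\pm W_\pm^*$ at $\zeta$ both equal $1/\eta_0$.
\item $QW-W_+-W_-$ is smoothing.
\item For a given sequence $\{u_j\}$ which is negligible at $(s_0,\sigma_0)$, we have $\|(W_++W_-)u_j\|_{L^2}=O(\lambda_j^{-\infty})$.
\end{enumerate}
\end{lem}

\begin{proof}
Use Fermi coordinates $x=(s,y)$ near $\gamma(s_0)$, with dual coordinates $\xi=(\sigma,\eta)$. On $y=0$ the metric is $ds^2+dy^2$. For small $t$, modulo a smoothing operator,
$$U(t)B_\pm f(x)=(2\pi)^{-2}\int e^{i\Phi(t,x,\xi)}a_\pm(t,x,\xi)\hat f(\xi)\,d\xi.$$
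Here $\Phi(0,x,\xi)=x\cdot\xi$, $\partial_t\Phi=-|d_x\Phi|_g$, and $a_\pm(0,\cdot)$ is the symbol of $B_\pm$. At $t=y=0$,
$$\frac{\partial^2\Phi}{\partial(t,s)\,\partial(\sigma,\eta)}=\begin{pmatrix}-\sigma/|\xi|&-\eta/|\xi|\\1&0\end{pmatrix}.$$
The determinant has absolute value $\eta_0$ at both $z_+$ and $z_-$. So $\Phi|_{y=0}$ generates a canonical transformation near each of these points, taking it to $\zeta$. For an operator $T$ of this form, $T^*T$ and $TT^*$ are pseudodifferential. Their principal symbols at corresponding points equal the squared modulus of the amplitude divided by the absolute value of this determinant \cite[\S25.3]{Ho}. This gives (1).

The wave front relation of $W$ is contained in the set of pairs
$$\big((t,s;-|\xi|,\xi(\dot\gamma(s))),\ G^{-t}(\gamma(s),\xi)\big),\qquad\xi\in T^*_{\gamma(s)}M\setminus0.$$
The only points paired with $\zeta$ are $z_+$ and $z_-$. Hence $QW(1-B_+-B_-)$ is smoothing once the microsupport of $Q$ is close enough to the ray through $\zeta$. This is (2).

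For (3), the Fourier transform of $\chi Wu_j$ at $(\alpha,\sigma)$ is
$$\hat\chi_1(\alpha+\lambda_j)\,\big(\chi_2\cdot u_j\circ\gamma\big)^{\wedge}(\sigma).$$
Take $\chi_2\in C_c^\infty(I)$, and take $q$ supported where $\alpha<0$ and $\sigma/|\alpha|$ lies in a compact subset of $I'$. On the part of this support where $|\alpha+\lambda_j|\le\lambda_j^{1/2}$, we have $\sigma/\lambda_j\in I'$ for large $j$, and \eqref{NEG} applies. The rest contributes $O(\lambda_j^{-\infty})$ to the $L^2$ norm, since $\hat\chi_1$ decays rapidly and $\sup|u_j|$ grows at most polynomially. So $\|QWu_j\|=O(\lambda_j^{-\infty})$, and (3) follows from (2).
\end{proof}

\subsection{Reflection of wave packets}

Say that a bounded sequence $\{e_n\}\subset L^2(M)$ \emph{concentrates at} $z\in S^*M$ if
$$\|Ae_n-\sigma_A(z)e_n\|\to0\quad\text{for all classical }A\in\Psi^0(M).$$
Such a sequence tends weakly to zero. Sequences concentrating at distinct points are asymptotically orthogonal, as one sees by taking $A$ self-adjoint with different symbol values at the two points. By Egorov's theorem, $\{U(t)e_n\}$ concentrates at $G^tz$.

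For $J\subset\N$, let $\Pi_J$ be the orthogonal projection onto the closed span of $\{\phi_j\}_{j\in J}$.

\begin{prop}\label{BESSEL}
Suppose that $\{\phi_j\}_{j\in J}$ is negligible at $(s,\cos\theta)$ whenever $0<|\theta|<\beta(s)$. If $\{e_n\}$ concentrates at $z$ and $\|e_n\|\le1$, then
$$\limsup_{n\to\infty}\|\Pi_Je_n\|^2\le\frac1{N_\beta(z)}.$$
\end{prop}

\begin{proof}
We claim that for each $z'\sim_\beta z$ there is a sequence $\{e_n'\}$ concentrating at $z'$ with
\begin{equation}\label{COPY}
\|e_n'\|=\|e_n\|+o(1),\qquad\|\Pi_J(e_n'-e_n)\|\to0.
\end{equation}
It suffices to treat one step \eqref{MOVE}. Since $U(t)$ is unitary and commutes with $\Pi_J$, we may take $t=0$. The two signs play the same role, so let $z=z_+$ and $z'=z_-$. Put
$$R=-\eta_0W_-^*W_+,\qquad e_n'=Re_n.$$
By Lemma \ref{BRANCH}(1) and Egorov's theorem, for $A\in\Psi^0(M)$ the operator $R^*AR$ is pseudodifferential, with principal symbol $\sigma_A(z_-)$ at $z_+$. Taking $A=1$ gives the first part of \eqref{COPY}. Taking $A=A_1^*A_1$ with $\sigma_{A_1}(z_-)=0$ shows that $\{e_n'\}$ concentrates at $z_-$. Also $\eta_0W_+^*W_+e_n=e_n+o(1)$, so
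$$\Pi_J(e_n-e_n')=\eta_0\,\Pi_J(W_++W_-)^*W_+e_n+o(1).$$
By Lemma \ref{BRANCH}(3) and Weyl's law, $(W_++W_-)\Pi_J$ is Hilbert--Schmidt. Its adjoint is therefore compact. Since $W_+e_n\to0$ weakly, the claim follows.

Apply the claim to $N$ distinct points of the class of $z$. We obtain asymptotically orthogonal sequences $e_n^{(1)},\dots,e_n^{(N)}$, and
$$N\|\Pi_Je_n\|=\Big\|\Pi_J\sum_le_n^{(l)}\Big\|+o(1)\le\sqrt N+o(1).\qedhere$$
\end{proof}

\section{Geodesics of infinite type: Proof of Theorem \ref{ERGODIC}}

\subsection{\label{GERMS}The equivalence relation}

The map $(t,s,\theta)\mapsto G^tz(s,\theta)$ is a local analytic diffeomorphism where $\sin\theta\neq0$. So each step \eqref{MOVE} extends, by the same formula, to a germ of analytic diffeomorphism of $S^*M$ which sends every point to an equivalent one. By composition, whenever $z\sim_\beta z'$ there is such a germ taking $z$ to $z'$. It follows that the sets $\{N_\beta\ge N\}$ are open. They are invariant under $G^t$, because the relation is.

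If $\gamma$ is of infinite type, these sets are all non-empty. If $G^t$ is also ergodic, they have full measure, and hence
\begin{equation}\label{AE}
N_\beta=\infty\quad\mu_L\text{-almost everywhere, for every aperture }\beta.
\end{equation}

\subsection{Counting eigenfunctions with positive deficit}

Fix $\delta>0$ and let $J=\{j:\lambda_j\geq 1,\ d(\phi_j)\ge\delta\}$. We show that $J$ has density zero, and may assume that it is infinite. By Lemma \ref{KEY}(2), Proposition \ref{BESSEL} applies to $J$ with some aperture $\beta$.

Take a finite partition of unity $\sum\psi_i^2=1$ subordinate to coordinate charts. Define $T_i:L^2(M)\to L^2(\R^2)$ by multiplying by $\psi_i$ and by the square root of the volume density in the $i$-th chart. Then $\sum\|T_if\|^2=\|f\|^2$. For $0<h\le1$ consider the unit vectors
$$g_{x,\xi,h}(x')=(\pi h)^{-1/2}e^{i\xi\cdot x'/h-|x'-x|^2/2h}\in L^2(\R^2).$$
By Plancherel's theorem, for $f\in C_c^\infty(\R^2)$ the measure $(2\pi h)^{-2}|\langle f,g_{x,\xi,h}\rangle|^2dx\,d\xi$ has mass $\|f\|^2$. The integral of $|x|^2+|\xi|^2$ against it is
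$$\||x|f\|^2+\|h\nabla f\|^2+2h\|f\|^2.$$
This is uniformly bounded for $f=T_i\phi_j$ with $h\lambda_j\le1$. By Chebyshev's inequality there is a fixed ball $B\subset\R^4$ such that
$$\sum_i(2\pi h)^{-2}\int_B|\langle\phi_j,T_i^*g_{x,\xi,h}\rangle|^2\,dx\,d\xi\ge\frac12\qquad\text{whenever }h\lambda_j\le1.$$
Summing over $j\in J$, we get
\begin{equation}\label{COUNT}
h^2\,\#\{j\in J:\lambda_j\le h^{-1}\}\le\frac1{2\pi^2}\sum_i\int_B\|\Pi_JT_i^*g_{x,\xi,h}\|^2\,dx\,d\xi.
\end{equation}

Let $h\to0$. If $x$ is outside the support of $\psi_i$, then $T_i^*g_{x,\xi,h}\to0$. Otherwise, for $\xi\ne0$, it concentrates at $(x,\xi/|\xi|_g)$. By Proposition \ref{BESSEL} and \eqref{AE}, the integrand in \eqref{COUNT} tends to zero almost everywhere. It is at most $1$, so the right side tends to zero. By Weyl's law, $J$ has density zero.

Since $\delta$ was arbitrary, a diagonal argument gives a set of density one along which $d(\phi_j)\to0$. Lemma \ref{KEY}(1) now proves the first assertion of Theorem \ref{ERGODIC}.

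\subsection{Asymmetric geodesics}

Let $H=\gamma(I)$ be an arc for which $Z_H$ has measure zero, and let $\beta$ be any aperture. The set $\bigcup_tG^tZ_H$ has Liouville measure zero. By Poincar\'e recurrence, there is a point $z$ outside it whose orbit meets $\{z(s,\theta):s\in I,\ 0<|\theta|<\beta(s)\}$ at infinitely many times $t_1,t_2,\dots$. The points $G^{-t_i}r_HG^{t_i}z$ are all equivalent to $z$. If the points with indices $i\ne l$ were equal, then $G^{t_i}z$ would satisfy the condition in \eqref{ZDEF} with $t=t_l-t_i$. So they are distinct, and $N_\beta(z)=\infty$.

\subsection{Dense geodesics}

Suppose that the orbit of $z_0=\dot\gamma(0)$ is dense and that $N=\max N_\beta$ is finite. The invariant open set $\{N_\beta\ge N\}$ contains $z_0$. Let $z_1,\dots,z_{N-1}$ be the other points of its class. For small $\theta\neq0$, the class of $z(0,\theta)$ contains a point near each of $z_1,\dots,z_{N-1}$, by \S\ref{GERMS}. It also contains the two points $z(0,\pm\theta)$ near $z_0$. This makes $N+1$ points, a contradiction. The proof of Theorem \ref{ERGODIC} is complete. \qed

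\section{Geodesics of finite type: Proof of Proposition \ref{RIGID}}

In this section $G^t$ is Anosov and $N_\beta\le N<\infty$. We first construct the isometry $\iota$, and then bound the index of $\Gamma$ in $\Lambda$.

\subsection{Affine structures on stable manifolds}

The flow is ergodic and its periodic orbits are dense. Let $E^s(z)$ and $W^s(z)$ be the stable line and the strong stable manifold at $z$. We use the non-stationary linearization theorem (\cite{KL}, \cite[Proposition 4.1]{Sa}, \cite[Theorem 2.1]{K}). It provides smooth diffeomorphisms $\Theta_z:E^s(z)\to W^s(z)$, depending continuously on $z$ in the $C^\infty$ topology, such that
\begin{equation}\label{LINEARIZE}
\Theta_z(0)=z,\qquad d\Theta_z(0)=\mathrm{Id},\qquad G^t\circ\Theta_z=\Theta_{G^tz}\circ dG^t.
\end{equation}
The theorem is stated for a single map contracting the leaves, such as $G^{t_0}$ with $t_0$ large. Its uniqueness assertion gives the last identity for all $t$.

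\begin{lem}\label{AFFINE}
Let $z=z(s,\theta)$ be periodic, with $0<|\theta|<\beta(s)$. Let $\hat\kappa$ be the germ at $z$ defined by \eqref{MOVE}, and let $z'=\hat\kappa(z)=z(s,-\theta)$. Then $d\hat\kappa\,E^s(z)=E^s(z')$, and $\hat\kappa\circ\Theta_z=\Theta_{z'}\circ d\hat\kappa$ near $0\in E^s(z)$.
\end{lem}

\begin{proof}
Let $L$ be a period of $z$. The $N+1$ maps $G^{-nL}\hat\kappa G^{nL}$, $0\le n\le N$, are analytic on a connected neighborhood of $z$, and each sends every point to an equivalent one. Two distinct analytic maps agree only on a nowhere dense set. So if these maps were pairwise distinct, some class would have $N+1$ points. Hence two of them coincide, and
$$\hat\kappa\,G^T=G^T\hat\kappa\quad\text{near }z$$
for some positive multiple $T$ of $L$.

It follows that $G^Tz'=z'$, and that $\hat\kappa$ maps a small arc of $W^s(z)$ about $z$ into the local stable manifold of $z'$. By \eqref{LINEARIZE}, the germ of diffeomorphism $F=\Theta_{z'}^{-1}\hat\kappa\Theta_z$ satisfies $F(\alpha x)=\alpha'F(x)$, where $\alpha,\alpha'$ are the multipliers of $dG^T$ on the two stable lines. Differentiating at $0$ gives $\alpha=\alpha'$. Then $F(x)=\lim_n\alpha^{-n}F(\alpha^nx)=dF(0)x$.
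\end{proof}

\subsection{The metric is even across $\gamma$}

In Fermi coordinates along $\gamma$,
$$g=m(s,y)^2ds^2+dy^2,\qquad m(s,0)=1,\quad\partial_ym(s,0)=0.$$

\begin{lem}\label{EVEN}
We have $m(s,-y)=m(s,y)$.
\end{lem}

\begin{proof}
Suppose not. By analyticity there are an odd integer $k\ge3$ and an analytic function $a\not\equiv0$ with
$$m(s,y)-m(s,-y)=\frac{a(s)}k\,y^k+O(y^{k+1}).$$
We shall show that the $k$-th derivative of the map \eqref{MOVE} along stable manifolds is unbounded as $\theta\to0$, and that this contradicts Lemma \ref{AFFINE}.

\medskip\noindent\emph{Step 1: Coordinates.}
Use $(s,y,\eta)$ as coordinates on $S^*M$ near $\dot\gamma$, and put $v=(y,\eta)$. With $s$ as parameter, the geodesic equations are
$$\frac{dv}{ds}=\Xi_s(v):=\Big(\frac{m\,\eta}{\sqrt{1-\eta^2}},\ \partial_ym\,\sqrt{1-\eta^2}\Big).$$
The linearization at $v=0$ is the Jacobi equation $y'=\eta$, $\eta'=\partial_y^2m(s,0)y$. Modulo the flow direction, $E^s(\dot\gamma(s))$ is spanned by a non-zero solution $(Y(s),Y'(s))$, and $Y$ has isolated zeros. We move the origin of $s$ so that
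$$a(0)\ne0,\qquad Y(0)\neq0.$$

Let $P_s$ be the solution map from parameter $0$ to parameter $s$. Put $L_s=dP_s(0)$, and let $\ell_s(v)$ be the first component of $L_sv$. Let
$$p(s,v)=P_s^{-1}(v)$$
be the projection along the flow from a neighborhood of $z_0=\dot\gamma(0)$ to the section $\{s=0\}$.

\medskip\noindent\emph{Step 2: Expansion of the reflection map.}
The maps $\bar P_s(v)=-P_s(-v)$ are the solution maps of the field $\bar\Xi_s(v)=-\Xi_s(-v)$. This field is obtained from $\Xi_s$ by replacing $m(s,y)$ with $m(s,-y)$. So, with $v_*=(0,1)$,
$$\Xi_s(v)-\bar\Xi_s(v)=a(s)y^{k-1}v_*+O(|v|^k).$$
We have $d\bar P_s(0)=L_s$ and
$$\partial_s(\bar P_s^{-1}P_s)(v)=d(\bar P_s^{-1})(P_sv)\,(\Xi_s-\bar\Xi_s)(P_sv).$$
Integrating gives
\begin{equation}\label{DUHAMEL}
\bar P_s^{-1}P_s(v)=v+\int_0^sa(r)\,\ell_r(v)^{k-1}L_r^{-1}v_*\,dr+O(|v|^k).
\end{equation}

Introduce a scale $\nu$. The first component of $\nu^{-1}P_s(\nu v)$ is analytic in $(\nu,s,v)$, and equals $\ell_s(v)$ at $\nu=0$. At $(0,0,v_*)$ it vanishes and has $s$-derivative $1$. So near that point its zero set is the graph of an analytic function $s(\nu,v)$, with $s(0,v_*)=0$.

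For small $\nu>0$ and $v$ near $v_*$, the geodesic with initial data $\nu v$ thus crosses $\gamma$ at $s=s(\nu,v)$, at an angle comparable to $\nu$. At the crossing $y=0$, so reflection replaces $P_s(\nu v)$ by $-P_s(\nu v)$. Hence \eqref{MOVE} induces on the section the map
$$\kappa(\nu v)=P_s^{-1}(-P_s(\nu v))=-\bar P_s^{-1}P_s(\nu v),\qquad s=s(\nu,v).$$
By \eqref{DUHAMEL},
\begin{equation}\label{KAPPA}
\kappa(\nu v)=-\nu v-\nu^{k-1}X(\nu,v),
\end{equation}
where $X$ is analytic near $(0,v_*)$ and
$$X(0,v)=\int_0^{s(0,v)}a(r)\,\ell_r(v)^{k-1}L_r^{-1}v_*\,dr.$$
In particular $d\kappa(\nu v)=-\mathrm{Id}+O(\nu^{k-2})$ is bounded.

Let $\partial_e$ denote the derivative in $v$ along a vector $e=(e_1,e_2)$. Since $\ell_r(v)$ vanishes at $r=s(0,v)$, the first $k-1$ differentiations produce no boundary term:
$$\partial_e^{k-1}X(0,v)=(k-1)!\int_0^{s(0,v)}a(r)\,\ell_r(e)^{k-1}L_r^{-1}v_*\,dr.$$
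Differentiating the identity $\ell_{s(0,v)}(v)=0$ gives $\partial_es(0,v_*)=-e_1$. Therefore
\begin{equation}\label{NONZERO}
\partial_e^kX(0,v_*)=-(k-1)!\,a(0)\,e_1^k\,v_*.
\end{equation}

\medskip\noindent\emph{Step 3: Comparison with the affine structure.}
Since periodic orbits are dense, there are $\nu_n\downarrow0$ and $v_n\to v_*$ such that each $\nu_nv_n$ lies on a periodic orbit. Let $z_n=z(s_n,\theta_n)$ be the point of this orbit at the crossing $s_n=s(\nu_n,v_n)$, and let $z_n'=z(s_n,-\theta_n)$. Both points tend to $z_0$, and $0<\theta_n<\beta(s_n)$ for large $n$.

Let $\hat\kappa_n$ be the germ of Lemma \ref{AFFINE} at $z_n$, so that $p\circ\hat\kappa_n=\kappa\circ p$. Choose unit vectors $\xi_n\in E^s(z_n)$ and put $\xi_n'=d\hat\kappa_n\xi_n$. By that Lemma, $\xi_n'\in E^s(z_n')$, and the curves $c_n(r)=p(\Theta_{z_n}(r\xi_n))$ satisfy
$$\kappa(c_n(r))=p(\Theta_{z_n'}(r\xi_n'))\quad\text{for $r$ near }0.$$
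The vectors $dp\,\xi_n'=d\kappa\,dp\,\xi_n$ are bounded. Since $E^s$ is continuous and $dp$ is injective on $E^s(z_0)$, the $\xi_n'$ are bounded too. By the $C^\infty$ continuity of $\Theta$, each derivative of $c_n$ and of $\kappa\circ c_n$ at $r=0$ is bounded in $n$. After passing to a subsequence, $c_n'(0)\to e$, where $e$ is a non-zero multiple of $(Y(0),Y'(0))$. In particular $e_1\ne0$.

By \eqref{KAPPA},
$$X\big(\nu_n,\nu_n^{-1}c_n(\nu_nr)\big)=-\nu_n^{1-k}(\kappa\circ c_n+c_n)(\nu_nr).$$
Differentiate $k$ times at $r=0$. The right side gives $O(\nu_n)$. The $k$-jet at $0$ of $r\mapsto\nu_n^{-1}c_n(\nu_nr)$ converges to that of $r\mapsto v_*+re$, so the left side converges to $\partial_e^kX(0,v_*)$. This is non-zero by \eqref{NONZERO}, a contradiction.
\end{proof}

By Lemma \ref{EVEN}, the map $(s,y)\mapsto(s,-y)$ is an isometry near a point of a lift $\tilde\gamma$. An isometry between connected open subsets of a complete, simply connected, analytic Riemannian manifold extends to a global isometry \cite[Ch.~VI, Corollary 6.4]{KN}. We obtain an isometric involution $\iota\neq\mathrm{Id}$ of $\tM$ which fixes $\tilde\gamma$ pointwise.

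\subsection{Finiteness of the index}

An Anosov surface has negative Euler characteristic \cite{Kl}. By uniformization, $\mathrm{Isom}(\tM)$ is therefore a closed subgroup of $PGL_2(\R)=\mathrm{Isom}(\mathbb H^2)$, and $\Gamma$ is a cocompact lattice in $PGL_2(\R)$. The next Lemma does not use finite type.

\begin{lem}\label{GROUP}
If $\Gamma$ has infinite index in a group $\Lambda\subset\mathrm{Isom}(\tM)$, then the closure of $\Lambda$ contains $PSL_2(\R)$, and $g$ has constant curvature.
\end{lem}

\begin{proof}
A discrete group containing a lattice contains it with finite index. So the closure of $\Lambda$ has a non-zero Lie algebra. This algebra is invariant under $\mathrm{Ad}\,\Gamma$. Since lattices are Zariski dense, it is an ideal, and hence all of $\mathfrak{sl}_2(\R)$. The lifted metric is then invariant under $PSL_2(\R)$.
\end{proof}

Let $\Lambda=\langle\Gamma,\iota\rangle$. Let $\Gamma'$ be the group of orientation preserving elements of $\Gamma\cap\iota\Gamma\iota$, and put
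\begin{equation}\label{COVER}
M'=\Gamma'\backslash\tM.
\end{equation}
The involution $\iota$ normalizes $\Gamma'$.

Suppose that $[\Lambda:\Gamma]=\infty$. By Lemma \ref{GROUP}, after rescaling the metric, $S^*M'=\Gamma'\backslash PSL_2(\R)$, and the geodesic flow is the action of the diagonal subgroup. Let $\pi:S^*\tM\to S^*M$ be the projection. Let $\Omega\subset S^*\tM$ be the union of the $\Gamma'$-translates of the orbits which cross $\tilde\gamma$ at some $\tilde\gamma(s)$ at an angle $0<|\theta|<\beta(s)$. It is open, non-empty and flow invariant. By \eqref{MOVE}, and because $\iota$ normalizes $\Gamma'$,
\begin{equation}\label{LIFTED}
\pi(\iota z)\sim_\beta\pi(z)\quad\text{for all }z\in\Omega.
\end{equation}

Almost every $z\in S^*\tM$ has trivial stabilizer in $\Lambda$; consider such a point. The points of $\Gamma'\backslash\Omega$ over $\pi(z)$ are the $\Gamma'bz$ with $b\in\Gamma$ and $bz\in\Omega$. By \eqref{LIFTED}, each gives a point $\pi(\iota bz)$ of the class of $\pi(z)$. Moreover $\pi(\iota b_1z)=\pi(\iota b_2z)$ only if $b_1b_2^{-1}\in\Gamma\cap\iota\Gamma\iota$, and this group contains $\Gamma'$ with index at most two. So the map $\Gamma'\backslash\Omega\to S^*M$ is almost everywhere at most $2N$-to-one. Hence $\Gamma'\backslash\Omega$ has finite volume.

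Its indicator function is thus a non-zero vector in $L^2(\Gamma'\backslash PSL_2(\R))$ fixed by the diagonal subgroup. In any unitary representation of $PSL_2(\R)$, such a vector is fixed by the whole group \cite{Mo}. Hence $\Omega$ has full measure, and for almost every $z$ the entire orbit $\Lambda z$ lies in $\Omega$. By \eqref{LIFTED}, all points of $\pi(\Lambda z)$ are then equivalent. There are $[\Lambda:\Gamma]=\infty$ of them, which contradicts $N_\beta\le N$. So $\gamma$ is a mirror. \qed

\section{Mirrors: Proof of Theorems \ref{ANOSOV} and \ref{ARITH}}

We continue to assume that $G^t$ is Anosov.

\subsection{Virtual mirrors}

If $\gamma$ is a virtual mirror, then \eqref{COVER} is a finite cover of $M$, hence a closed Anosov surface. The map $\iota$ descends to an isometric involution of $M'$ which fixes a lift $\gamma'$ of $\gamma$. Being a component of the fixed point set, $\gamma'$ is periodic, and so is $\gamma$.

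For an arc $H'$ of $\gamma'$, the map $r_{H'}$ is induced by $\iota$, which commutes with the flow. Almost every point of $S^*_{H'}M'$ returns to $S^*_{H'}M'$. Projecting to $M$, we see that $Z_H$ has full measure for every arc $H$ of $\gamma$. So $\gamma$ is not asymmetric, as stated in the introduction.

\begin{prop}\label{VIRTUAL}
Let $\gamma$ be a virtual mirror, and let $\{u_j\}$ be a sequence of eigenfunctions with $u_j\circ\gamma\not\equiv0$ for all $j$. Then $\{u_j\}$ is equidistributed along $\gamma$.
\end{prop}

\begin{proof}
Lift $u_j$ to $M'$. The even eigenfunction $u_j+\iota^*u_j$ restricts to $2u_j\circ\gamma$ on $\gamma'$, so it is not zero. Let $\psi_j$ be its $L^2(M')$ normalization. Then $\psi_j^\C\circ\gamma'$ and $u_j^\C\circ\gamma$ have the same zeros. By Lemma \ref{KEY}(1) on $M'$, it suffices to show that $d(\psi_j)\to0$.

If this fails, Lemma \ref{KEY}(2) gives a subsequence which is negligible at some $(s_0,\cos\theta_0)$ with $0<\theta_0<\pi/2$. Apply Lemma \ref{BRANCH} on $M'$, with the choice $B_-=\iota^*B_+\iota^*$. Since $W\iota^*=W$ and $\iota^*\psi_j=\psi_j$, we have $W_-\psi_j=W_+\psi_j$. So $W_+\psi_j\to0$ along the subsequence, by Lemma \ref{BRANCH}(3). The principal symbol of $W_+^*W_+$ is non-negative, and positive at $z_+$. Hence any semiclassical measure of the subsequence vanishes near $z_+$. This contradicts Theorem \ref{FULL}.
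\end{proof}

\subsection{Completion of the proof of Theorem \ref{ANOSOV}}

Part (2) follows from Theorem \ref{ERGODIC} and Proposition \ref{RIGID}. Part (3) is contained in Proposition \ref{VIRTUAL}.

For (1), we have seen that mirrors are periodic. The covolumes of lattices in $PGL_2(\R)$ are bounded below, so $[\Lambda:\Gamma]\le n_0$ with $n_0$ independent of the mirror. The kernel $\Gamma_0$ of the action of $\Lambda$ on $\Lambda/\Gamma$ has index at most $n_0!$ in $\Gamma$ and is normalized by $\iota$. So the mirror is the image of a fixed circle of an isometric involution of $\Gamma_0\backslash\tM$. The finitely generated group $\Gamma$ has finitely many subgroups of index at most $n_0!$. Each of the corresponding surfaces has negative Euler characteristic, hence finitely many isometries, and each involution has finitely many fixed circles. This proves (1).

For (4), let $\mathrm{sgn}:\Lambda\to\{\pm1\}$ be the orientation character. It is trivial on $\Gamma$, and $\mathrm{sgn}(\iota)=-1$. The functions on $\tM$ with $f\circ b=\mathrm{sgn}(b)f$ for all $b\in\Lambda$ define a closed subspace $\mathcal H\subset L^2(M)$ which reduces $\Delta$. Every eigenfunction in $\mathcal H$ vanishes on $\gamma$.

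Take a small ball $B\subset\tM$ whose $\Lambda$-translates are disjoint. Signed summation over $\Lambda$ embeds $C_c^\infty(B)$ in $\mathcal H$ and preserves Rayleigh quotients. By the min-max principle and Weyl's law for $B$, there is $c_1>0$ such that $\mathcal H$ contains at least $c_1\lambda^2$ orthonormal eigenfunctions of frequency at most $\lambda$, for large $\lambda$. Real eigenbases of $\mathcal H$ and $\mathcal H^\perp$ together give the required basis. \qed

\subsection{Proof of Theorem \ref{ARITH}}

Let $\gamma$ be a virtual mirror which is not a mirror. Suppose that an eigenfunction $u$ vanishes on $\gamma$, and lift it to $\tM$. Then $u+\iota^*u$ has zero Cauchy data on $\tilde\gamma$, so it vanishes identically. Thus $u^2$ is invariant under $\Lambda$. By Lemma \ref{GROUP} it is constant, so $u=0$. Proposition \ref{VIRTUAL} therefore applies to the entire basis.

Now let $M$ be arithmetic. Then $\Gamma$ is commensurable with the image in $PGL_2(\R)$ of the norm one units of an order in a quaternion algebra $\mathcal B\subset M_2(\R)$, and every element of $\mathcal B^\times$ commensurates $\Gamma$. A lift of a periodic geodesic is the axis of a hyperbolic norm one unit $b$. The element $b-b^{-1}\in\mathcal B^\times$ has the same eigenvectors as $b$, and its two eigenvalues are opposite. So it acts on $\mathbb H^2$ as the reflection in the axis. Hence every periodic geodesic is a virtual mirror. By Theorem \ref{ANOSOV}(1), only finitely many are mirrors. \qed

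\section{\label{CURVESECT}Non-geodesic curves: Proof of Theorem \ref{CURVES}}

\subsection{Transversality}

Let $\mathcal R^+$ be the open upper half of $\mathcal R$.

\begin{lem}\label{TRANS}
On a dense subset of $\mathcal R^+$, the complex curve $c$ is transversal to the leaves $\gamma_z(S^+)$.
\end{lem}

\begin{proof}
Tangency is a real analytic condition. If it holds on an open set, it holds on all of $\mathcal R^+$, and then $c(\mathcal R^+)$ lies in one leaf. The map $\gamma_z$ from $S^+$ to this leaf is a covering, so $c=\gamma_z\circ\psi$ for a holomorphic $\psi:\mathcal R^+\to S^+$. By \eqref{LEAF}, $\operatorname{Im}\psi=\sqrt\rho\circ c$, which tends to zero at the real axis. By Schwarz reflection, $\psi$ extends across $(t_1,t_2)$ with real values there. So $c$ is a reparametrized geodesic, contrary to hypothesis.
\end{proof}

\subsection{Completion of the proof}

By \eqref{UB}, the subharmonic functions $\lambda_j^{-1}\log|u_j^\C\circ c|$ are at most $\sqrt\rho\circ c+o(1)$. They are even in $\tau$, as is $\sqrt\rho\circ c$. Suppose that they do not converge to $\sqrt\rho\circ c$. Then a subsequence tends either to $-\infty$ or to a subharmonic function which is smaller than $\sqrt\rho\circ c$ at some point of $\mathcal R^+$. By upper semicontinuity and \eqref{HARTOGS}, there are an open disc $D'\subset\mathcal R^+$ and $\delta>0$ such that, along a subsequence,
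\begin{equation}\label{SMALL}
|u_j^\C|\le e^{\lambda_j(\sqrt\rho-\delta)}\quad\text{on }c(D').
\end{equation}
We may assume that this subsequence has a single semiclassical measure $\mu$.

By Lemma \ref{TRANS}, $c(D')$ meets some leaf transversally at a point $\gamma_{z_0}(i\tau_0)$. The implicit function theorem gives a continuous function $w(z)$ near $z_0$, with $w(z_0)=i\tau_0$ and $\gamma_z(w(z))\in c(D')$. Put
$$F_{j,z}(w)=\lambda_j^{1/4}e^{i\lambda_jw}\,u_j^\C(\gamma_z(w)),\qquad w\in S^+.$$
Each $F_{j,z}$ is bounded and holomorphic. By \eqref{LEAF}, $|F_{j,z}(t+i\tau)|=|F_{j,G^tz}(i\tau)|$. By \eqref{SMALL}, $F_{j,z}(w(z))\to0$ uniformly for $z$ near $z_0$.

Fix $0<\tau_1<\tau_0<\tau_2<\epsilon$. For $F$ bounded and holomorphic on $S^+$, apply Cauchy's formula to $e^{-w^2}F(w)$ on the strip $\tau_1<\tau<\tau_2$. With the Cauchy--Schwarz inequality, it gives
$$|F(i\tau_0)|^2\le2|F(w)|^2+C|w-i\tau_0|^2\sum_{l=1,2}\int_\R e^{-t^2}|F(t+i\tau_l)|^2\,dt$$
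for $w$ in a fixed neighborhood of $i\tau_0$, with $C$ independent of $F$.

Let $r>0$ be small. Take a smooth $a\ge0$ with $a(z_0)>0$, supported where $|w(z)-i\tau_0|\le r$. Apply the inequality with $F=F_{j,z}$ and $w=w(z)$, and integrate against $a\,d\mu_L$:
$$\int a\,|F_{j,z}(i\tau_0)|^2d\mu_L\le o(1)+Cr^2\sum_{l=1,2}\int_\R e^{-t^2}\int a(G^{-t}z)\,|F_{j,z}(i\tau_l)|^2\,d\mu_L\,dt.$$
By \eqref{HUSIMI} with test function $1$, the inner integrals are bounded uniformly in $j$ and $t$. So we may pass to the limit by \eqref{HUSIMI} and dominated convergence. Since $\mu$ is flow invariant, we obtain
$$(\min b_{\tau_0})\int a\,d\mu\le C\sqrt\pi\,r^2\,(\max b_{\tau_1}+\max b_{\tau_2})\int a\,d\mu.$$
For small $r$ this forces $\int a\,d\mu=0$, although $\mu$ has full support. The contradiction proves the convergence. The last sentence of Theorem \ref{CURVES} follows from quantum ergodicity and Theorem \ref{FULL}. \qed

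\begin{thebibliography}{DJN}

\bibitem[BR]{BR} J. Bourgain and Z. Rudnick, On the nodal sets of toral eigenfunctions, Invent. Math. 185 (2011).

\bibitem[Bou]{Bou} L. Boutet de Monvel, Convergence dans le domaine complexe des s\'eries de fonctions propres, C. R. Acad. Sci. Paris 287 (1978).

\bibitem[DJ]{DJ} S. Dyatlov and L. Jin, Semiclassical measures on hyperbolic surfaces have full support, Acta Math. 220 (2018).

\bibitem[DJN]{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher, Control of eigenfunctions on surfaces of variable curvature, J. Amer. Math. Soc. 35 (2022); arXiv:1906.08923.

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, Quantum ergodicity for restrictions to hypersurfaces, Nonlinearity 26 (2013).

\bibitem[ET]{ET} L. El-Hajj and J. A. Toth, Intersection bounds for nodal sets of planar Neumann eigenfunctions with interior analytic curves, J. Differential Geom. 100 (2015).

\bibitem[GZ]{GZ} J. Galkowski and S. Zelditch, Lower bounds for Cauchy data on curves in a negatively curved surface, Israel J. Math. 244 (2021).

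\bibitem[GS]{GS} V. Guillemin and M. Stenzel, Grauert tubes and the homogeneous Monge--Amp\`ere equation, J. Differential Geom. 34 (1991).

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, I--IV, Springer.

\bibitem[J]{J} J. Jung, Sharp bounds for the intersection of nodal lines with certain curves, J. Eur. Math. Soc. 16 (2014).

\bibitem[JZ]{JZ} J. Jung and S. Zelditch, Number of nodal domains and singular points of eigenfunctions of negatively curved surfaces with an isometric involution, J. Differential Geom. 102 (2016).

\bibitem[K]{K} B. Kalinin, Non-stationary normal forms for contracting extensions, arXiv:2006.12662.

\bibitem[KL]{KL} A. Katok and J. Lewis, Local rigidity for certain groups of toral automorphisms, Israel J. Math. 75 (1991).

\bibitem[Kl]{Kl} W. Klingenberg, Riemannian manifolds with geodesic flow of Anosov type, Ann. of Math. 99 (1974).

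\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, I, Interscience, 1963.

\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds, Math. Ann. 290 (1991).

\bibitem[Mo]{Mo} C. C. Moore, Ergodicity of flows on homogeneous spaces, Amer. J. Math. 88 (1966).

\bibitem[NV]{NV} S. Nonnenmacher and A. Voros, Chaotic eigenfunctions in phase space, J. Statist. Phys. 92 (1998).

\bibitem[Sa]{Sa} V. Sadovskaya, On uniformly quasiconformal Anosov systems, Math. Res. Lett. 12 (2005).

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Distribution of zeros of random and quantum chaotic sections of positive line bundles, Comm. Math. Phys. 200 (1999).

\bibitem[TX]{TX} J. A. Toth and X. Xiao, $L^2$ restriction bounds for analytic continuations of quantum ergodic Laplace eigenfunctions, arXiv:2510.05570.

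\bibitem[TZ1]{TZ1} J. A. Toth and S. Zelditch, Quantum ergodic restriction theorems: manifolds without boundary, Geom. Funct. Anal. 23 (2013).

\bibitem[TZ2]{TZ2} J. A. Toth and S. Zelditch, Nodal intersections and geometric control, J. Differential Geom. 117 (2021).

\bibitem[V]{V} J. Vargo, A proof of lens rigidity in the category of analytic metrics, Math. Res. Lett. 16 (2009).

\bibitem[WX]{WX} X. Wu and X. Xiao, Uniform restriction lower bounds and nongeodesic common nodal curves in integrable systems, arXiv:2610.23836.

\bibitem[Z]{Z} S. Zelditch, Ergodicity and intersections of nodal sets and geodesics on real analytic surfaces, J. Differential Geom. 96 (2014). Numbering as in arXiv:1210.0834.

\bibitem[Z1]{Z1} S. Zelditch, Complex zeros of real ergodic eigenfunctions, Invent. Math. 167 (2007).

\bibitem[Z2]{Z2} S. Zelditch, Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I, in \emph{Spectral Geometry}, Proc. Sympos. Pure Math. 84, Amer. Math. Soc., 2012.

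\end{thebibliography}

\end{document}
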